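\documentclass[leqno,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\bi}{\mathbf{i}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\FP}{\mathrm{FP}}
\newcommand{\dep}{\mathrm{dep}}
\newcommand{\hgt}{\mathrm{ht}}
\newcommand{\sgn}{\mathrm{sgn}}

\begin{document}

\begin{center}
{\bf A non-finiteness theorem and infinite dimensional homology\\
of the Chevalley groups over rings with $m$ places}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We show that a Chevalley group of rank $r$ over an integral domain $R$ is not of type $\FP_{rm}$ if $R$ is discrete with respect to $m$ discrete valuations of its fraction field. There is no condition on the characteristic, on the residue fields or on the units of $R$. It follows that $\SL_n(R)$ is never of type $\FP_{m(n-1)}$ for an $m$-place ring $R$, which answers a question of Bux and Wortman. We also show that the rational homology of a Chevalley group of rank $r$ over $\Z[t,t^{-1}]$ is infinite dimensional in every degree $\geq 2r$.
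\end{abstract}

\section*{Introduction}

In 1959, H.~Nagao \cite{Nagao} described $\SL_2$ over a polynomial ring in one variable as an amalgam. His description shows that $\SL_2(\mathbb{F}_q[t])$ and $\SL_2(\Z[t])$ are not finitely generated. A group $\Gamma$ is {\it of type $\FP_d$} over a commutative ring $k$ if the trivial $k\Gamma$-module $k$ has a projective resolution which is finitely generated in the degrees $\leq d$. If $k$ is not mentioned, then $k=\Z$. Type $\FP_1$ means finite generation, finitely presented groups are of type $\FP_2$, and type $\FP_d$ over $\Z$ implies type $\FP_d$ over every $k$.

In 1997 and 1999, S.~Krsti\'c and J.~McCool \cite{KM1}, \cite{KM2} proved that $\SL_2(A[t,t^{-1}])$ and $\SL_3(A[t])$ are not finitely presented, for any integral domain $A$. In 2007, K.-U.~Bux and K.~Wortman \cite{BW2} published an upper bound for the finiteness length of the isotropic $S$-arithmetic groups over global function fields. For $\SL_n$ it says that the group is not of type $\FP_{|S|(n-1)}$. This bound is sharp, by a theorem of K.-U.~Bux, R.~K\"ohl and S.~Witzel \cite{BKW}.

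In 2006, Bux and Wortman \cite{BW1} introduced the {\it $m$-place rings}. These are rings of rational functions on a projective curve, over an arbitrary algebraically closed field, whose poles lie in $m$ prescribed clusters of points (see Appendix for the definition). For example, $A[t]$ is a $1$-place ring and $A[t,t^{-1}]$ is a $2$-place ring. They asked whether there is an $m$-place ring $R$ for which $\SL_n(R)$ is of type $\FP_{m(n-1)}$ (\cite[Question~B]{BW1}), and they excluded the case $(m,n)=(1,2)$.

In 2010, K.-U.~Bux, A.~Mohammadi and K.~Wortman \cite{BMW} excluded the ring $\Z[t]$ for all $n$. In 2012, G.~Gandini \cite{Gandini} excluded $\Z[t,t^{-1}]$ and the polynomial rings over rings of algebraic integers. These proofs use an action on a building whose cell stabilizers are arithmetic groups. As is pointed out in \cite{BW1}, the finiteness properties of the stabilizers are unknown for many other $m$-place rings. To our knowledge, the question has remained open in general.

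In this paper, we show that the answer is no. In fact, we prove the corresponding statement for the Chevalley groups of all types, in all characteristics, and for all their subgroups which contain a congruence subgroup of a maximal unipotent subgroup (see Theorem~\ref{theorem:main} and Corollary~\ref{corollary:question}). The proof uses no finiteness property of stabilizers. Among the groups covered are the double loop groups $G(\mathbb{F}_q[t_1^{\pm1},t_2^{\pm1}])$ (see Corollary~\ref{corollary:loop}).

We also treat the homology with trivial coefficients, about which the failure of $\FP_d$ says nothing by itself. K.~Knudson \cite{Knudson} showed that $H_2(\SL_2(\Z[t,t^{-1}]);\Z)$ is not finitely generated. S.~Cobb \cite{Cobb} showed that $H^2(\SL_2(\Z[t,t^{-1}]);\Q)$ is infinite dimensional, and M.~Cesa and B.~Kelly \cite{CK} showed the same for $H^2(\SL_3(\Z[t]);\Q)$. We prove a result of this kind in every rank (see Theorem~\ref{theorem:homology}). In particular, $H_\ell(\SL_n(\Z[t,t^{-1}]);\Q)$ is infinite dimensional for all $n\geq2$ and all $\ell\geq 2n-2$ (see Corollary~\ref{corollary:laurent}). We give no lower bounds for finiteness lengths; for instance, we do not decide whether $\SL_n(\Z[t,t^{-1}])$ is of type $\FP_{2n-3}$.

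The idea of constructing a cocycle deep in a cusp and summing its translates is taken from Wortman \cite{Wortman}; see also \cite{Cobb}, \cite{CK}. Commuting unipotent elements were used to detect non-finiteness in \cite{KM1} and \cite{BW1}. Two points are particular to our argument. First, our cocycle is a cup product of $1$-cocycles, one for each pair of a simple root and a valuation, and this controls its support without any connectivity theorem for subsets of the building. Second, we show that its class is non-zero by comparing growth rates of Betti numbers of nilpotent groups, which works in every characteristic.

The sections are arranged in the following way. In \S1, we collect what we need about valuations and buildings. In \S2, we define the cusp classes, and state their non-vanishing (Lemma~\ref{lemma:nonzero}) and Theorem~\ref{theorem:main}. In \S3, we deduce the theorem from the lemma, and in \S4 we prove the lemma. In \S5, we treat the rational homology. In Appendix, we compare our hypothesis on $R$ with that of \cite{BW1}.

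\section{Preliminary}

\subsection{Valuation systems}

Throughout, $R$ is a commutative integral domain, $F$ is its fraction field, and $k$ is the prime field of $F$. By a {\it valuation} we mean a non-archimedean valuation $v:F\to\R\cup\{\infty\}$ such that $v(F^\times)$ is infinite cyclic. Its valuation ring is denoted by $\cO_v$. We do not normalize $v$, and we do not assume that it is non-negative on $R$.

Let $S$ be a finite non-empty family of valuations. We say that $R$ is {\it $S$-discrete} if no non-zero $a\in R$ satisfies $v(a)>0$ for all $v\in S$. We call $S$ a {\it valuation system} for $R$ if the following two conditions hold.

\medskip
(V1) $\sum_{v\in S}v(a)\leq0$ for every non-zero $a\in R$.

(V2) For every $v\in S$ there is a non-zero $f_v\in R$ such that $v(f_v)<0$, and $v'(f_v)>0$ for all $v'\in S\setminus\{v\}$.

\begin{lemma}\label{lemma:system}
If $R$ is $S$-discrete, then suitable positive multiples of the members of a non-empty subfamily of $S$ form a valuation system for $R$.
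\end{lemma}

\begin{proof}
We may assume that $R$ is not $S'$-discrete for any non-empty proper subfamily $S'$. The set $\Sigma:=\{(v(a))_{v\in S}\mid a\in R\setminus\{0\}\}$ is a submonoid of $\R^S$ which does not meet the open positive orthant. Its convex hull does not meet that orthant either. Indeed, a convex combination lying in the orthant can be perturbed to one with rational coefficients, and a positive multiple of the latter lies in $\Sigma$.

By the separation theorem for convex sets, there are numbers $c_v\geq0$, not all zero, such that $\sum c_vv(a)\leq0$ for all non-zero $a\in R$. Then $R$ is discrete for the subfamily $\{v\mid c_v>0\}$, so all the $c_v$ are positive. After replacing $v$ by $c_vv$, we have (V1).

If $|S|\geq2$, minimality gives a non-zero $f_v\in R$ with $v'(f_v)>0$ for all $v'\neq v$, and (V1) gives $v(f_v)<0$. If $S=\{v\}$, then $v(f_v)\neq0$ for some non-zero $f_v\in R$, because $v$ is non-trivial on $F$. Again (V1) gives $v(f_v)<0$.
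\end{proof}

Unless the contrary is stated, $S$ is from now on a valuation system for $R$, and $m:=|S|$. Every valuation is non-negative on the prime ring. Hence (V1) implies
\begin{equation}\label{eqn:primefield}
v(a)=0\qquad(a\in k^\times,\ v\in S).
\end{equation}

\subsection{Chevalley groups and their buildings}

Let $G$ be a simply connected Chevalley group scheme over $\Z$ whose root system $\Phi$ is irreducible of rank $r\geq1$ (see \cite{Steinberg}). Let $T$ be its split maximal torus, $B=UT$ the standard Borel subgroup, $W$ the Weyl group, and $\Pi\subset\Phi^+$ the sets of the simple and the positive roots. We put
\[
d:=rm.
\]
Order $\Phi^+$ by non-decreasing height. Every $u\in U(F)$ is uniquely a product $\prod_{\beta\in\Phi^+}x_\beta(u_\beta)$ of root elements in this order. For an ideal $I$ of $R$, let $U(I)$ be the group of those $u$ with $u_\beta\in I$ for all $\beta$.

Let $b=u\tau$ with $u\in U(F)$ and $\tau\in T(F)$. We write $\lambda(b):=\lambda(\tau)$ for a character $\lambda$ of $T$, and $c_\alpha(b):=u_\alpha$ for $\alpha\in\Pi$. Then
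\begin{equation}\label{eqn:crossed}
c_\alpha(bb')=c_\alpha(b)+\alpha(b)c_\alpha(b')\qquad(b,\,b'\in B(F)).
\end{equation}

Let $\A:=X_*(T)\otimes\R$. We give it a $W$-invariant Euclidean norm such that $|\beta(y)|\leq\|y\|$ for all $\beta\in\Phi$ and $y\in\A$. For $v\in S$, define a homomorphism $\nu_v:B(F)\to\A$ by $\lambda(\nu_v(b))=-v(\lambda(b))$ for all characters $\lambda$. Its image is a lattice in $\A$.

Let $X_v$ be the Bruhat--Tits building of $G(F)$ with respect to $v$. It is a contractible metric space, it contains $\A$ as an apartment, and $G(F)$ acts on it by isometries. We use the following standard facts (see \cite[\S\S2, 6, 7]{BT} and \cite[Chap.~11]{AB}). They require neither that $F$ be complete nor that the residue field be finite.

\medskip
(BT1) An element $\tau\in T(F)$ acts on $\A$ as the translation by $\nu_v(\tau)$. The group $G(\cO_v)$ fixes $0\in\A$, and $G(F)=B(F)G(\cO_v)$.

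(BT2) Every closed chamber of $X_v$ is a $U(F)$-translate of a closed chamber of $\A$. Every $U(F)$-orbit in $X_v$ meets $\A$ in exactly one point, and the resulting retraction $\rho_v:X_v\to\A$ does not increase distances.

(BT3) An element $u\in U(F)$ fixes $y\in\A$ if and only if $v(u_\beta)\geq-\beta(y)$ for all $\beta\in\Phi^+$.

(BT4) The union of the closed chambers containing a given point of $X_v$ is a neighborhood of that point.

\medskip
Let $X:=\prod_{v\in S}X_v$, with the maximum metric and the diagonal action of $G(F)$. For $x=(x_v)\in X$, $\alpha\in\Pi$ and $v\in S$, put
\[
\delta_{\alpha,v}(x):=\alpha(\rho_v(x_v)),\qquad h(x):=\sum_{v\in S}\rho_v(x_v).
\]
The function $\delta_{\alpha,v}$ is $1$-Lipschitz, and $\alpha\circ h=\sum_v\delta_{\alpha,v}$. By (BT1) and (BT2),
\begin{equation}\label{eqn:shift}
\rho_v(bx_v)=\rho_v(x_v)+\nu_v(b)\qquad(b\in B(F)).
\end{equation}

\subsection{Points deep in a cusp}

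We fix a subgroup $\Gamma$ of $G(F)$ with the following properties.

\medskip
(G1) $\Gamma\subset g^{-1}G(R)g$ for some $g\in G(F)$.

(G2) $U(I)\subset\Gamma$ for some non-zero ideal $I$ of $R$.

\medskip\noindent
(The case $g\neq1$ is needed only in \S5.) Put
\[
P:=\Gamma\cap B(F),\qquad P_0:=\{b\in P\mid \nu_v(b)=0\ \mbox{for all}\ v\in S\}.
\]
Then $P_0$ is a normal subgroup of $P$ containing $\Gamma\cap U(F)$. The next lemma is a form of the uniqueness statement of reduction theory (cf.\ \cite{Harder}). We derive it from (V1) alone.

\begin{lemma}\label{lemma:cusp}
{\rm (1)} We have $\sum_{v\in S}\nu_v(b)=0$ for all $b\in P$. Hence $h$ is $P$-invariant.

{\rm (2)} There is a constant $C\geq0$ with the following property. If $x\in X$ and $\gamma\in\Gamma$ satisfy $\alpha(h(x))\geq C$ and $\alpha(h(\gamma x))\geq C$ for all $\alpha\in\Pi$, then $\gamma\in P$.
\end{lemma}

\begin{proof}
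Let $\Delta\in F[G]$ be a regular function. The function $\gamma'\mapsto\Delta(g^{-1}\gamma'g)$ belongs to $F\otimes\Z[G]$, so some non-zero $a\in R$ multiplies it into $R\otimes\Z[G]$. By (G1), $a\Delta(\Gamma)\subset R$. By (V1), there is therefore a constant $c(\Delta)$ such that
\begin{equation}\label{eqn:bound}
\sum_{v\in S}v(\Delta(\gamma))\leq c(\Delta)\qquad(\gamma\in\Gamma,\ \Delta(\gamma)\neq0).
\end{equation}

(1) A character $\lambda$ of $B$ extends to a regular function on $G$. Applying (\ref{eqn:bound}) to all the powers $b^j$ ($j\in\Z$), we get $\sum_vv(\lambda(b))=0$.

(2) Fix a regular dominant weight $\lambda$, and let $e$ be a highest weight generator of the Weyl module over $\Z$ with highest weight $\lambda$. For $w\in W$, choose a representative $\dot w\in G(\Z)$. The weight space of weight $w\lambda$ is $\Z\dot we$. Let $\Delta_w(z)$ be the coefficient of $\dot we$ in $ze$. Then $\Delta_w\in\Z[G]$, and $\Delta_w(b'\dot wb)=(w\lambda)(b')\lambda(b)$ for $b$, $b'\in B(F)$. Hence, for $z\in B(F)\dot wB(F)$,
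\begin{equation}\label{eqn:minor}
\Delta_w(z)\neq0,\qquad \Delta_w(b'zb)=(w\lambda)(b')\,\Delta_w(z)\,\lambda(b).
\end{equation}
Choose $c\geq0$ with $c\geq c(\Delta_w)$ for all $w$. By (BT1) and (BT2), there is a $c'\geq0$ such that every point of every $X_v$ is within distance $c'$ of $B(F)\cdot0$. We claim that $C:=c+mc'+1$ has the required property.

Let $x$ and $\gamma$ be as in the statement, and let $\gamma\in B(F)\dot wB(F)$. Choose $b_v\in B(F)$ such that $x':=(b_v\cdot0)_{v\in S}$ is within distance $c'$ of $x$. Write $\gamma b_v=b'_vz_v$ with $b'_v\in B(F)$ and $z_v\in G(\cO_v)$. Put
\[
H:=h(x')=\sum_v\nu_v(b_v),\qquad H':=h(\gamma x')=\sum_v\nu_v(b'_v).
\]
Then $\alpha(H)\geq c+1$ and $\alpha(H')\geq c+1$ for all $\alpha\in\Pi$. We have $\gamma=b'_vz_vb_v^{-1}$, so $z_v\in B(F)\dot wB(F)$. Since $v(\Delta_w(z_v))\geq0$, it follows from (\ref{eqn:minor}) that
\[
v(\Delta_w(\gamma))\geq\lambda(\nu_v(b_v))-(w\lambda)(\nu_v(b'_v)).
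\]
Summing over $v$ and using (\ref{eqn:bound}), we get $\lambda(H)-(w\lambda)(H')\leq c$. The same argument for $\gamma^{-1}=b_vz_v^{-1}(b'_v)^{-1}$ gives $\lambda(H')-(w^{-1}\lambda)(H)\leq c$. Therefore
\[
(\lambda-w^{-1}\lambda)(H)+(\lambda-w\lambda)(H')\leq2c.
\]
If $w\neq1$, then $\lambda-w^{-1}\lambda$ and $\lambda-w\lambda$ are non-empty sums of simple roots, so the left hand side is at least $2c+2$. Hence $w=1$.
\end{proof}

\section{Cusp classes and the non-finiteness theorem}

\subsection{Definition of the cusp classes}

A {\it label} is a triple $i=(\alpha,v,N)\in\Pi\times S\times\R$. For such an $i$, let
\[
M_i:=F/\{a\in F\mid v(a)>-N\},
\]
and write $[a]_i$ for the class of $a\in F$. By (\ref{eqn:primefield}), $M_i$ is a $k$-vector space. We let $b\in P_0$ act on $M_i$ as the multiplication by $\alpha(b)$, which makes sense because $v(\alpha(b))=0$. By (\ref{eqn:crossed}), the map
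\[
c_i:P_0\to M_i,\qquad c_i(b):=[c_\alpha(b)]_i,
\]
is a crossed homomorphism. Let $\xi_i\in H^1(P_0;M_i)$ be its class. For a sequence $\bi=(i_1,\ldots,i_\ell)$ of labels, we define the {\it cusp class}
\[
\xi_\bi:=\xi_{i_1}\cup\cdots\cup\xi_{i_\ell}\in H^\ell(P_0;M_\bi),\qquad
M_\bi:=M_{i_1}\otimes_k\cdots\otimes_kM_{i_\ell}.
\]
We consider only sequences in which every pair $(\alpha,v)\in\Pi\times S$ occurs at least once. The {\it depth} of such a sequence is
\[
\dep(\bi):=\min_{(\alpha,v)\in\Pi\times S}\ \max\{N\mid(\alpha,v,N)\ \mbox{occurs in}\ \bi\}.
\]

The group $\Gamma\cap U(F)$ acts trivially on $M_\bi$. Let $u_1,\ldots,u_\ell$ be commuting elements of it. We write $u_1\wedge\cdots\wedge u_\ell$ for the class of the bar cycle $\sum_s\sgn(s)[u_{s(1)}|\cdots|u_{s(\ell)}]$, where $s$ runs over all permutations. This is the image of the fundamental class of $\Z^\ell$. The Alexander--Whitney formula gives
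\begin{equation}\label{eqn:pairing}
\langle\xi_\bi,\,u_1\wedge\cdots\wedge u_\ell\rangle
=\sum_s\sgn(s)\,c_{i_1}(u_{s(1)})\otimes\cdots\otimes c_{i_\ell}(u_{s(\ell)}).
\end{equation}
The same formula holds for a cup product of homomorphisms on any abelian group.

Fix an ordering of $\Pi\times S$. For $N\in\R$, let $\bi(N)$ be the sequence of the $d$ labels $(\alpha,v,N)$. Its depth is $N$.

\begin{lemma}\label{lemma:nonzero}
For every $N\in\R$, the class $\xi_{\bi(N)}\in H^d(P_0;M_{\bi(N)})$ is non-zero.
\end{lemma}

We postpone the proof to Subsec.~4.2.

\subsection{Main theorem}

In this subsection, $S$ need not be a valuation system.

\begin{theorem}\label{theorem:main}
Let $R$ be an integral domain which is $S$-discrete for a family $S$ of $m\geq1$ valuations. Let $G$ be a simply connected Chevalley group scheme with an irreducible root system of rank $r$. Let $\Gamma$ be a subgroup of $G(R)$ which contains $U(I)$ for some non-zero ideal $I$ of $R$. Then $\Gamma$ is not of type $\FP_{rm}$ over the prime field $k$. In particular, it is not of type $\FP_{rm}$.
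\end{theorem}

The theorem is proved in Subsec.~3.2. It applies to $G(R)$, to its elementary subgroup, and to its congruence subgroups of non-zero level. We first draw two consequences.

\begin{corollary}\label{corollary:question}
If $R$ is an $m$-place ring in the sense of \cite{BW1}, then $G(R)$ is not of type $\FP_{rm}$. In particular, $\SL_n(R)$ is not of type $\FP_{m(n-1)}$ for any $n\geq2$.
\end{corollary}

\begin{proof}
As we show in Appendix, $R$ is $S$-discrete for some $S$ with $|S|\leq m$.
\end{proof}

\begin{corollary}\label{corollary:loop}
Let $A$ be an integral domain. Then $G(A[t])$ is not of type $\FP_r$, and $G(A[t,t^{-1}])$ is not of type $\FP_{2r}$.
\end{corollary}

\begin{proof}
Let $v_0$ and $v_\infty$ be the orders of vanishing at $t=0$ and $t=\infty$. Take $S=\{v_\infty\}$ and $S=\{v_0,v_\infty\}$, respectively.
\end{proof}

The number $rm$ in the theorem cannot be lowered for any $G$ and $m$. Indeed, if $R$ is the ring of $S$-integers of a global function field, then $G(R)$ is of type $\FP_{r|S|-1}$ by \cite{BKW}.

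\section{Proof of Theorem~\ref{theorem:main}}

We return to the setting of Subsec.~1.3, and we take Lemma~\ref{lemma:nonzero} for granted in this section.

\subsection{Cocycles with support in the cusp}

Let $\mathcal{S}_j$ be the set of those singular $j$-simplices of $X$ whose image lies in some open ball of radius $1/2$. Put $Y_j:=\Gamma^{j+1}\times\mathcal{S}_j$. Then $Y=(Y_j)_{j\geq0}$ is a product of two simplicial sets, and $\Gamma$ acts on it diagonally and freely. The first factor has the homology of a point. So does the second, by the theorem on small simplices \cite[Proposition~2.21]{Hatcher}, because $X$ is contractible. By the Eilenberg--Zilber theorem, the chain complex $k[Y]$ is a free resolution of $k$ over $k\Gamma$.

Thus the cohomology of any subgroup of $\Gamma$ is computed by the equivariant cochains on $Y$. The projection to the first factor identifies it with the cohomology of the homogeneous bar complex, and cup products are given by the Alexander--Whitney formula. For $\sigma\in Y_j$, let $x_\sigma\in X$ be the first vertex of the singular simplex belonging to $\sigma$.

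\begin{lemma}\label{lemma:support}
The class $\xi_\bi$ is represented by a $P_0$-equivariant cocycle $\eta_\bi:Y_\ell\to M_\bi$ with the following property: if $\eta_\bi(\sigma)\neq0$, then $\delta_{\alpha,v}(x_\sigma)\geq\dep(\bi)-1$ for all $(\alpha,v)\in\Pi\times S$.
\end{lemma}

\begin{proof}
First consider a single label $i=(\alpha,v,N)$. By (\ref{eqn:shift}), the open set $O_i:=\{x\in X\mid\delta_{\alpha,v}(x)<N\}$ is stable under $P_0$. For $x\in O_i$, write $x_v=uy$ with $u\in U(F)$ and $y\in\A$, and put
\[
\varphi_i(x):=[u_\alpha]_i.
\]
If also $x_v=u'y$, then $u^{-1}u'$ fixes $y$, and (BT3) gives $v(u'_\alpha-u_\alpha)\geq-\alpha(y)>-N$. So $\varphi_i$ is well defined. By (BT2), one $u$ serves for all points of a closed chamber of $X_v$. Hence $\varphi_i$ is locally constant on $O_i$, by (BT4).

Let $b=u'\tau\in P_0$ with $u'\in U(F)$ and $\tau\in T(F)$. Then $\tau$ fixes $\A$ pointwise, so $bx_v=u'(\tau u\tau^{-1})y$. Therefore $\varphi_i(bx)=c_i(b)+b\,\varphi_i(x)$.

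We define $\psi_i$ on $Y_0=\Gamma\times X$ as follows. On $\Gamma\times O_i$, put $\psi_i(\gamma,x):=\varphi_i(x)$. The complement is a free $P_0$-set; choose a point $p$ in each of its orbits, and put $\psi_i(bp):=c_i(b)$. Then
\begin{equation}\label{eqn:psi}
\psi_i(bp)=c_i(b)+b\,\psi_i(p)\qquad(b\in P_0,\ p\in Y_0).
\end{equation}
By (\ref{eqn:psi}), the coboundary $\omega_i$ of $\psi_i$ is a $P_0$-equivariant $1$-cocycle representing $\xi_i$. Since $\varphi_i$ is locally constant, $\omega_i$ vanishes on every edge whose path in $X$ stays in $O_i$.

Now put $\eta_\bi:=\omega_{i_1}\cup\cdots\cup\omega_{i_\ell}$, and suppose $\eta_\bi(\sigma)\neq0$. For each label $i=(\alpha,v,N)$ in $\bi$, the cocycle $\omega_i$ is non-zero on some edge of $\sigma$. So the image of $\sigma$ in $X$ contains a point outside $O_i$. This image has diameter at most $1$, and hence $\delta_{\alpha,v}(x_\sigma)\geq N-1$.
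\end{proof}

\subsection{Summation over the cosets}

Let $C$ be the constant of Lemma~\ref{lemma:cusp}. For $x\in X$ and $N\geq C+1$, put
\[
\Gamma(x,N):=\{\gamma\in\Gamma\mid\delta_{\alpha,v}(\gamma x)\geq N-1\ \mbox{for all}\ (\alpha,v)\in\Pi\times S\}.
\]

\begin{lemma}\label{lemma:finite}
{\rm (1)} The set $\Gamma(x,N)$ is a finite union of cosets $P_0\gamma$.

{\rm (2)} For a fixed $x$, it is empty if $N$ is large enough.

{\rm (3)} If $\alpha(h(x))\geq C$ for all $\alpha\in\Pi$, then $\Gamma(x,N)\subset P$.
\end{lemma}

\begin{proof}
For $\gamma\in\Gamma(x,N)$ and $\alpha\in\Pi$, we have
\begin{equation}\label{eqn:deep}
\alpha(h(\gamma x))\geq m(N-1)\geq C.
\end{equation}
Together with Lemma~\ref{lemma:cusp}(2), this gives (3).

For (1) and (2), we may assume that there is a $\gamma_0\in\Gamma(x,C+1)$. Let $\gamma\in\Gamma(x,N)$. By (\ref{eqn:deep}) and Lemma~\ref{lemma:cusp}, the element $b:=\gamma\gamma_0^{-1}$ lies in $P$, and $h(\gamma x)=h(\gamma_0x)$. So (\ref{eqn:deep}) bounds $N$ in terms of $x$, which proves (2).

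By (\ref{eqn:shift}), we have $\alpha(\nu_v(b))\geq N-1-\delta_{\alpha,v}(\gamma_0x)$. Since $\sum_v\alpha(\nu_v(b))=0$, these numbers are also bounded above. Each $\nu_v(b)$ lies in a lattice, so the family $(\nu_v(b))_{v\in S}$ takes only finitely many values. This family determines the coset $P_0b$. Finally, $\Gamma(x,N)$ is stable under left multiplication by $P_0$. This proves (1).
\end{proof}

Let $\bi$ be a sequence of $\ell$ labels with $\dep(\bi)\geq C+1$, and let $\widetilde M_\bi:=k\Gamma\otimes_{kP_0}M_\bi$. For $\sigma\in Y_\ell$, define
\begin{equation}\label{eqn:Xi}
\Xi_\bi(\sigma):=\sum_{P_0\gamma\in P_0\backslash\Gamma}\gamma^{-1}\otimes\eta_\bi(\gamma\sigma)\ \in\ \widetilde M_\bi.
\end{equation}
Each term depends only on the coset, because $\eta_\bi$ is $P_0$-equivariant. By Lemma~\ref{lemma:support}, it vanishes unless $\gamma\in\Gamma(x_\sigma,\dep(\bi))$. So the sum is finite by Lemma~\ref{lemma:finite}(1), and $\Xi_\bi$ is a $\Gamma$-equivariant cocycle. The projection of $\widetilde M_\bi$ onto the summand $1\otimes M_\bi$ is $P_0$-equivariant and carries $\Xi_\bi$ to $\eta_\bi$. Hence
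\begin{equation}\label{eqn:survive}
\xi_\bi\neq0\quad\Longrightarrow\quad[\Xi_\bi]\neq0\ \ \mbox{in}\ H^\ell(\Gamma;\widetilde M_\bi).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{theorem:main}]
Type $\FP_{rm}$ implies type $\FP_{rm'}$ for $m'\leq m$. So, by Lemma~\ref{lemma:system}, we may assume that $S$ is a valuation system. The group $\Gamma$ satisfies (G1) and (G2).

Let $N$ run over the integers $\geq C+1$. By Lemma~\ref{lemma:finite}(2), for each $\sigma\in Y_d$ only finitely many of the values $\Xi_{\bi(N)}(\sigma)$ are non-zero. Hence these cocycles together define a $k\Gamma$-homomorphism into the direct sum,
\[
\Xi:k[Y_d]\longrightarrow\bigoplus_N\widetilde M_{\bi(N)}.
\]
Suppose that $k$ has a projective resolution $Q$ over $k\Gamma$ with $Q_d$ finitely generated. Choose a homotopy equivalence of resolutions $Q\to k[Y]$. Its composite with $\Xi$ maps $Q_d$ into finitely many summands. So $[\Xi_{\bi(N)}]=0$ for all large $N$. This contradicts Lemma~\ref{lemma:nonzero} and (\ref{eqn:survive}).
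\end{proof}

\section{Proof of Lemma~\ref{lemma:nonzero}}

Root elements for adjacent simple roots do not commute, so we cannot substitute them in (\ref{eqn:pairing}). Instead, we show that almost all of the homology of an abelian quotient of a large unipotent group lifts to that group.

\subsection{Betti numbers of polycyclic groups}

Let $E\geq1$ be an integer. We say that a group has {\it length at most $E$} if it has a subnormal series with at most $E$ factors, all of them cyclic. This property passes to subgroups and to quotient groups.

\begin{lemma}\label{lemma:polycyclic}
Let $\Lambda$ be a group of length at most $E$.

{\rm (1)} If $V$ is a finite dimensional $k\Lambda$-module, then $\dim H_j(\Lambda;V)\leq E^j\dim V$ for all $j\geq0$.

{\rm (2)} If $\pi:\Lambda\to\bar\Lambda$ is a surjective homomorphism, then the cokernel of $\pi_*:H_d(\Lambda;k)\to H_d(\bar\Lambda;k)$ has dimension at most $dE^{d-1}$.
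\end{lemma}

\begin{proof}
(1) If $\Lambda$ is cyclic, then $H_j(\Lambda;V)$ is a subquotient of $V$. If $E\geq2$, there is a normal subgroup of length at most $E-1$ with cyclic quotient. By induction and the Lyndon--Hochschild--Serre spectral sequence,
\[
\dim H_j(\Lambda;V)\leq\sum_{i=0}^j(E-1)^i\dim V\leq E^j\dim V.
\]

(2) Let $\Lambda':=\ker\pi$, and consider the spectral sequence of this extension. The image of $\pi_*$ consists of the elements of $H_d(\bar\Lambda;k)$ killed by all the successive differentials. The targets of these differentials are subquotients of the spaces $H_{d-j}(\bar\Lambda;H_{j-1}(\Lambda';k))$ with $2\leq j\leq d$. By (1), applied twice, each of these spaces has dimension at most $E^{d-1}$.
\end{proof}

\subsection{Counting}

Choose a non-zero $a_0\in I$, with $I$ as in (G2). For $n\geq1$, let $R_n$ be the additive subgroup of $R$ generated by the monomials of degree at most $n$ in the $m+1$ elements $a_0$ and $f_v$ ($v\in S$). Then $R_nR_{n'}\subset R_{n+n'}$. Let $D(n)$ be the dimension of the $k$-span of $R_n$ in $F$. The group $R_n$ is free of rank $D(n)$ over the prime ring. By (\ref{eqn:primefield}), the powers of $f_v$ are linearly independent over $k$. Hence
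\begin{equation}\label{eqn:growth}
n+1\leq D(n)\leq(n+1)^{m+1}.
\end{equation}
There is a constant $L\geq0$ such that $v(a)\geq-Ln$ for all $n$, all $a\in R_n$ and all $v\in S$. Using (V1), we obtain
\begin{equation}\label{eqn:twosided}
-Ln\leq v(a)\leq(m-1)Ln\qquad(a\in R_n\setminus\{0\},\ v\in S).
\end{equation}

\begin{proof}[Proof of Lemma~\ref{lemma:nonzero}]
By (V2), there is an integer $e\geq1$ such that
\[
e\,v(f_v)+(m-1)L\leq-1\quad\mbox{and}\quad e\,v'(f_v)-L\geq1
\]
for all $v\in S$ and all $v'\in S\setminus\{v\}$. For $n\geq1$, put
\[
n':=(e+2)n,\qquad A:=I\cap R_{n'},\qquad A_v:=a_0f_v^{en}R_n\subset A.
\]
By (\ref{eqn:twosided}), a non-zero $a\in A_v$ satisfies $v(a)\leq v(a_0)-n$, and $v'(a)\geq v'(a_0)+n$ for $v'\neq v$. We take $n$ so large that
\begin{equation}\label{eqn:separate}
v(a)\leq-N\quad\mbox{and}\quad v'(a)>-N\qquad(a\in A_v\setminus\{0\},\ v'\neq v).
\end{equation}

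Let $\Lambda\subset U(I)\subset P_0$ be the group generated by the $x_\alpha(a)$ with $\alpha\in\Pi$ and $a\in A$. The map
\[
\pi:\Lambda\to A^\Pi,\qquad\pi(u):=(u_\alpha)_{\alpha\in\Pi},
\]
is a surjective homomorphism. The restriction of each $c_i$ to $\Lambda$ factors through $\pi$. The cup product of the resulting $d$ homomorphisms on $A^\Pi$ defines a linear map
\[
\theta:H_d(A^\Pi;k)\longrightarrow M_{\bi(N)},
\]
and the evaluation of $\xi_{\bi(N)}$ on $H_d(\Lambda;k)$ is $\theta\circ\pi_*$. So it suffices to find an $n$ for which the rank of $\theta$ exceeds the dimension of the cokernel of $\pi_*$.

We first bound the rank of $\theta$ from below. For each $(\alpha,v)$, choose $a_{\alpha,v}\in A_v$ and regard it as an element of the $\alpha$-th factor of $A^\Pi$. Apply (\ref{eqn:pairing}) to these $d$ elements. By the second inequality in (\ref{eqn:separate}), only the identity permutation contributes. So the image of $\theta$ contains $\bigotimes_{(\alpha,v)}[a_{\alpha,v}]_{(\alpha,v,N)}$. By the first inequality, $A_v$ injects into $M_{(\alpha,v,N)}$, so its image spans a subspace of dimension $D(n)$. Therefore
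\begin{equation}\label{eqn:rank}
\mathrm{rank}\,\theta\geq D(n)^d.
\end{equation}

Next we bound the cokernel. By the Chevalley commutator formula, the set
\[
\{u\in U(F)\mid u_\beta\in R_{\hgt(\beta)n'}\ \mbox{for all}\ \beta\in\Phi^+\}
\]
is a group, and it has a subnormal series with the factors $R_{\hgt(\beta)n'}$ ($\beta\in\Phi^+$). It contains $\Lambda$. Put $e':=(e+2)\max_{\beta\in\Phi^+}\hgt(\beta)$. Then $\Lambda$ has length at most $|\Phi^+|D(e'n)$, and Lemma~\ref{lemma:polycyclic}(2) gives
\begin{equation}\label{eqn:coker}
\dim\mathrm{coker}\,\pi_*\leq d\,\bigl(|\Phi^+|D(e'n)\bigr)^{d-1}.
\end{equation}

There are arbitrarily large $n$ with $D(e'n)\leq(e')^{m+2}D(n)$. Otherwise, for some $n_0$, we would have $D((e')^jn_0)\geq(e')^{j(m+2)}$ for all $j$, against (\ref{eqn:growth}). For such $n$, the right hand side of (\ref{eqn:coker}) is at most $D(n)^{d-1}$ times a constant independent of $n$. Since $D(n)\to\infty$, it is eventually smaller than the right hand side of (\ref{eqn:rank}).
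\end{proof}

\section{Rational homology}

\subsection{Statement and choice of a cusp}

Let $\mu(R,S)$ be the group of those units $a$ of the integral closure of $R$ in $F$ which satisfy $v(a)=0$ for all $v\in S$.

\begin{theorem}\label{theorem:homology}
Let $R$ be a finitely generated integral domain of characteristic $0$, and let $S$ be a valuation system for $R$ with $m$ members. Assume that $\mu(R,S)$ is finite. Then, for every $\ell\geq rm$, the images of the fundamental class under the homomorphisms $\Z^\ell\to G(R)$ span an infinite dimensional subspace of $H_\ell(G(R);\Q)$.
\end{theorem}

The theorem is proved in Subsec.~5.2.

\begin{corollary}\label{corollary:laurent}
Let $\Gamma_1$ be a subgroup of finite index in $G(\Z[t,t^{-1}])$. Then $H_\ell(\Gamma_1;\Q)$ and $H^\ell(\Gamma_1;\Q)$ are infinite dimensional for all $\ell\geq2r$.
\end{corollary}

\begin{proof}
The family $S=\{v_0,v_\infty\}$ is a valuation system for $R=\Z[t,t^{-1}]$, with $f_{v_0}=t^{-1}$ and $f_{v_\infty}=t$, and $\mu(R,S)=\{\pm1\}$. By the transfer, $H_\ell(\Gamma_1;\Q)$ maps onto $H_\ell(G(R);\Q)$. The cohomology is the dual space of the homology.
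\end{proof}

To pass from $\widetilde M_\bi$ to trivial coefficients, we want $P_0$ to act trivially on $M_\bi$. We arrange this by using a Borel subgroup of $G_F$ which is not defined over $R$. (For $\SL_2$, such Borel subgroups correspond to non-unimodular vectors, whose unipotent stabilizers were studied in \cite{GMV}.)

\begin{lemma}\label{lemma:choice}
Under the assumptions of Theorem~\ref{theorem:homology}, there is a $g\in G(F)$ such that $\Gamma:=g^{-1}G(R)g$ satisfies {\rm (G1)} and {\rm (G2)}, and such that $\alpha(b)=1$ for all $b\in P_0$ and $\alpha\in\Pi$.
\end{lemma}

\begin{proof}
Put $\mu:=\mu(R,S)$. The elements $f_v$ are transcendental over $\Q$. By generic smoothness, there is a non-zero $a\in R$, divisible by the integer $|\mu|$, such that $R[1/a]$ is smooth over $\Z$, of positive relative dimension. The localization of $R[1/a]$ at a maximal ideal is then a regular local ring of dimension at least $2$. Its residue field $\kappa_0$ is finite, of characteristic prime to $|\mu|$.

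Let $\cO\subset F$ be the valuation ring of the order function of this local ring. It contains $R$, and its residue field $\kappa$ is a rational function field over $\kappa_0$ in at least one variable. So $\kappa$ is infinite, while the image of $R$ in $\kappa$ lies in $\kappa_0$. Moreover $\mu$ injects into $\kappa^\times$.

An element of $G(\kappa)$ which acts trivially on the variety $G/B$ lies in every Borel subgroup, so it is central. Hence the fixed points of the non-central elements of the finite group $G(\kappa_0)$ form a proper closed subset of $G/B$. Let $U^-$ be the unipotent group opposite to $U$. Since $\kappa$ is infinite, there is a $\bar g\in U^-(\kappa)$ such that $\bar gB$ is outside this subset. Lift $\bar g$ to an element $g\in U^-(\cO)$.

Let $b=g^{-1}\gamma g\in P_0$ with $\gamma\in G(R)$. Then $b\in G(\cO)\cap B(F)=B(\cO)$. The reduction $\bar\gamma\in G(\kappa_0)$ fixes $\bar gB$, so it is central. Hence $\bar b$ is central, and $\alpha(b)$ reduces to $1$ in $\kappa$. On the other hand, $\alpha(b)$ and $\alpha(b)^{-1}$ are eigenvalues of $\mathrm{Ad}(\gamma)$, so they are integral over $R$. As $b\in P_0$, this gives $\alpha(b)\in\mu$. Therefore $\alpha(b)=1$.

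Condition (G1) is clear. For (G2), embed $G$ as a closed subgroup scheme in some special linear group over $\Z$. Let $a'\in R$ be a common denominator of the entries of $g$ and $g^{-1}$, and put $I:=(a')^2R$. For $u\in U(I)$, the matrix $gug^{-1}=1+g(u-1)g^{-1}$ has its entries in $R$. So $u\in\Gamma$.
\end{proof}

\subsection{Tori of regular unipotent elements}

We keep the assumptions of Theorem~\ref{theorem:homology}, and let $\Gamma\cong G(R)$ be the group of Lemma~\ref{lemma:choice}. Now $k=\Q$, and $P_0$ acts trivially on every $M_\bi$. Apply the map $\gamma\otimes z\mapsto z$ to (\ref{eqn:Xi}). For $\dep(\bi)\geq C+1$, we obtain a cocycle
\[
\bar\Xi_\bi(\sigma):=\sum_{P_0\gamma\in P_0\backslash\Gamma}\eta_\bi(\gamma\sigma)
\]
of $\Gamma$ with coefficients in the trivial module $M_\bi$.

\begin{lemma}\label{lemma:evaluate}
Let $\bi$ be a sequence of $\ell$ labels with $\dep(\bi)\geq C+1$, and let $u_1,\ldots,u_\ell\in\Gamma\cap U(F)$ commute with each other. Then
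\[
\langle\bar\Xi_\bi,\,u_1\wedge\cdots\wedge u_\ell\rangle
=\sum_{P_0b\in P_0\backslash P}\langle\xi_\bi,\,bu_1b^{-1}\wedge\cdots\wedge bu_\ell b^{-1}\rangle,
\]
and only finitely many terms are non-zero.
\end{lemma}

\begin{proof}
Choose $y\in\A$ such that all the $\alpha(y)$ ($\alpha\in\Pi$) are large, and let $x:=(y)_{v\in S}$. By (BT3), we may assume that all the $u_j$ fix $x$, and also that $\alpha(h(x))\geq C$ for all $\alpha\in\Pi$. Let $\Lambda$ be the group generated by the $u_j$. Send a homogeneous bar simplex $(\gamma_0,\ldots,\gamma_j)$ of $\Lambda$ to the pair formed by this tuple and the constant simplex at $x$. This is a $\Lambda$-equivariant simplicial map to $Y$, so it computes the restriction from $\Gamma$ to $\Lambda$.

On its image, only the cosets in $\Gamma(x,\dep(\bi))$ contribute to $\bar\Xi_\bi$. By Lemma~\ref{lemma:finite}, these are finitely many cosets, all contained in $P$. For $b\in P$, the cochain $\sigma\mapsto\eta_\bi(b\sigma)$ represents the pull-back of $\xi_\bi$ along the homomorphism $\Lambda\to P_0$, $u\mapsto bub^{-1}$. The formula follows.
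\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem:homology}]
Let $e_\alpha$ ($\alpha\in\Pi$) be the Chevalley generators of the Lie algebra of $U$. Define a homomorphism
\[
\mathbf{u}:F\to U(F),\qquad\mathbf{u}(a):=\exp\Bigl(a\sum_{\alpha\in\Pi}e_\alpha\Bigr).
\]
We have $\mathbf{u}(a)_\beta=q_\beta a^{\hgt(\beta)}$ with constants $q_\beta\in\Q$, and $q_\alpha=1$ for $\alpha\in\Pi$. Multiplying a non-zero element of $I$ by a common denominator of the $q_\beta$, we get a non-zero $a_0\in R$ with $\mathbf{u}(a_0R)\subset U(I)\subset\Gamma$. By (\ref{eqn:crossed}),
\begin{equation}\label{eqn:conj}
c_\alpha(b\,\mathbf{u}(a)\,b^{-1})=\alpha(b)a\qquad(b\in B(F),\ \alpha\in\Pi).
\end{equation}

Write $\Pi=\{\alpha_1,\ldots,\alpha_r\}$, and put $\alpha_j:=\alpha_r$ for $j>r$. Fix $v_*\in S$. Consider the following set of $\ell$ elements, with some fixed ordering:
\[
\Theta:=\{(j,v)\mid1\leq j\leq r,\ v\in S\}\cup\{(j,v_*)\mid r<j\leq r+\ell-d\}.
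\]
For a large integer $n$ and $(j,v)\in\Theta$, put
\[
a^{(n)}_{j,v}:=a_0f_v^{\,n-j},\qquad N^{(n)}_{j,v}:=-v\bigl(a^{(n)}_{j,v}\bigr).
\]
The number $N^{(n)}_{j,v}$ is a strictly increasing function of $n-j$. By (V2), there is an $n_0$ such that, for all $n\geq n_0$ and all $(j,v)\in\Theta$, we have $n\geq j$, $N^{(n)}_{j,v}\geq C+1$, and $v'(a^{(n)}_{j,v})\geq0$ for $v'\neq v$.

For $n\geq n_0$, let $\bi_n$ be the sequence of the labels $(\alpha_j,v,N^{(n)}_{j,v})$ with $(j,v)\in\Theta$. Its depth is at least $C+1$. Let
\[
z_n:=\bigwedge_{(j,v)\in\Theta}\mathbf{u}\bigl(a^{(n)}_{j,v}\bigr)\in H_\ell(\Gamma;\Q).
\]
We claim that
\begin{equation}\label{eqn:triangular}
\langle\bar\Xi_{\bi_n},z_n\rangle\neq0,\qquad\mbox{and}\qquad
\langle\bar\Xi_{\bi_{n'}},z_n\rangle=0\quad\mbox{if}\ n'>n.
\end{equation}

Let $n'\geq n$. By Lemma~\ref{lemma:evaluate}, (\ref{eqn:pairing}) and (\ref{eqn:conj}), the value $\langle\bar\Xi_{\bi_{n'}},z_n\rangle$ is a signed sum of pure tensors, indexed by the cosets $P_0b\subset P$ and the permutations $s$ of $\Theta$. The tensor belonging to $(b,s)$ is non-zero if and only if
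\begin{equation}\label{eqn:term}
-v(\alpha_j(b))-v\bigl(a^{(n)}_{s(j,v)}\bigr)\geq N^{(n')}_{j,v}\qquad\mbox{for all}\ (j,v)\in\Theta.
\end{equation}
Assume (\ref{eqn:term}). We show by induction on $j$ that $v(\alpha_j(b))=0$ for all $v\in S$, that $s$ fixes every element of $\Theta$ with first coordinate $j$, and that $n'=n$.

By the induction hypothesis, $s(j,v)$ has first coordinate at least $j$. Hence
\begin{equation}\label{eqn:compare}
-v\bigl(a^{(n)}_{s(j,v)}\bigr)\leq N^{(n)}_{j,v}\leq N^{(n')}_{j,v},
\end{equation}
and both inequalities are equalities only if $s(j,v)=(j,v)$ and $n'=n$. If $j\leq r$, then (\ref{eqn:term}) and (\ref{eqn:compare}) give $v(\alpha_j(b))\leq0$ for all $v\in S$. These numbers have sum $0$ by Lemma~\ref{lemma:cusp}(1), so they all vanish. If $j>r$, they vanish because $\alpha_j=\alpha_r$. In either case, (\ref{eqn:term}) now forces equality throughout (\ref{eqn:compare}). This finishes the induction.

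So a non-zero term requires $n'=n$, $b\in P_0$ and $s=1$. Conversely, (\ref{eqn:term}) holds in that case. This proves (\ref{eqn:triangular}).

Finally, consider a non-trivial linear combination of the classes $z_n$ ($n\geq n_0$), and let $n$ be the largest index which occurs in it. By (\ref{eqn:triangular}), its pairing with $\bar\Xi_{\bi_n}$ is non-zero. Thus the $z_n$ are linearly independent.
\end{proof}

\section*{Appendix}

We recall the definition used in \cite[\S1]{BW1}. Let $\mathcal{C}$ be an irreducible smooth projective curve over an algebraically closed field $K$. Let $S_1,\ldots,S_m$ be pairwise disjoint, finite, non-empty sets of closed points of $\mathcal{C}$. A subring $R$ of $K(\mathcal{C})$ containing $1$ and a non-constant function is an {\it $m$-place ring} if the following two conditions hold.

\medskip
(PR1) All poles of elements of $R$ lie in $S_1\cup\cdots\cup S_m$.

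(PR2) An element of $R$ with a pole at one point of $S_j$ has a pole at every point of $S_j$.

\medskip
We check that such an $R$ is $S$-discrete for a family $S$ with $1\leq|S|\leq m$. Let $J$ be the set of those $j$ for which some element of $R$ has a pole in $S_j$. It is not empty, because $R$ contains a non-constant function. For $j\in J$, choose a point of $S_j$, and let $v_j$ be the restriction to $F$ of the order of vanishing at that point. By (PR2), $v_j$ takes a negative value on $R$, so it is a valuation in the sense of Subsec.~1.1.

Suppose that a non-zero $a\in R$ satisfies $v_j(a)>0$ for all $j\in J$. By (PR2), $a$ has no pole in $S_j$ for $j\in J$. By (PR1) and the definition of $J$, it has no pole at all. Hence $a$ is a non-zero constant, and $v_j(a)=0$ for $j\in J$, which is a contradiction. So $S=(v_j)_{j\in J}$ has the required property.

\begin{thebibliography}{99}

\bibitem{AB} P.~Abramenko and K.~S.~Brown, {\it Buildings: Theory and Applications}, Graduate Texts in Math. 248, Springer, 2008.

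\bibitem{BT} F.~Bruhat and J.~Tits, Groupes r\'eductifs sur un corps local, I, Publ. Math. IH\'ES 41 (1972), 5--251.

\bibitem{BKW} K.-U.~Bux, R.~K\"ohl and S.~Witzel, Higher finiteness properties of reductive arithmetic groups in positive characteristic: the Rank Theorem, Ann. of Math. 177 (2013), 311--366.

\bibitem{BMW} K.-U.~Bux, A.~Mohammadi and K.~Wortman, $\SL_n(\Z[t])$ is not $\FP_{n-1}$, Comment. Math. Helv. 85 (2010), 151--164.

\bibitem{BW1} K.-U.~Bux and K.~Wortman, A geometric proof that $\SL_2(\Z[t,t^{-1}])$ is not finitely presented, Algebr. Geom. Topol. 6 (2006), 839--852.

\bibitem{BW2} K.-U.~Bux and K.~Wortman, Finiteness properties of arithmetic groups over function fields, Invent. Math. 167 (2007), 355--378.

\bibitem{CK} M.~Cesa and B.~Kelly, $H^2(\SL_3(\Z[t]);\Q)$ is infinite dimensional, arXiv:1506.03017.

\bibitem{Cobb} S.~Cobb, Infinite-dimensional cohomology of $\SL_2(\Z[t,1/t])$, arXiv:1506.02064.

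\bibitem{Gandini} G.~Gandini, Bounding the homological finiteness length, Bull. London Math. Soc. 44 (2012), 1209--1214; arXiv:1112.3621.

\bibitem{GMV} F.~Grunewald, J.~Mennicke and L.~Vaserstein, On the groups $\SL_2(\Z[x])$ and $\SL_2(k[x,y])$, Israel J. Math. 86 (1994), 157--193.

\bibitem{Harder} G.~Harder, Minkowskische Reduktionstheorie \"uber Funktionenk\"orpern, Invent. Math. 7 (1969), 33--54.

\bibitem{Hatcher} A.~Hatcher, {\it Algebraic Topology}, Cambridge Univ. Press, 2002.

\bibitem{Knudson} K.~P.~Knudson, Homology and finiteness properties of $\SL_2(\Z[t,t^{-1}])$, Algebr. Geom. Topol. 8 (2008), 2253--2261.

\bibitem{KM1} S.~Krsti\'c and J.~McCool, The non-finite presentability of $\mathrm{IA}(F_3)$ and $\mathrm{GL}_2(\Z[t,t^{-1}])$, Invent. Math. 129 (1997), 595--606.

\bibitem{KM2} S.~Krsti\'c and J.~McCool, Presenting $\mathrm{GL}_n(k\langle T\rangle)$, J. Pure Appl. Algebra 141 (1999), 175--183.

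\bibitem{Nagao} H.~Nagao, On $\mathrm{GL}(2,K[x])$, J. Inst. Polytech. Osaka City Univ. Ser. A 10 (1959), 117--121.

\bibitem{Steinberg} R.~Steinberg, {\it Lectures on Chevalley Groups}, Yale University, 1968.

\bibitem{Wortman} K.~Wortman, An infinitely generated virtual cohomology group for noncocompact arithmetic groups over function fields, arXiv:1312.6735.

\end{thebibliography}

\end{document}
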